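# The capacity regions of Gaussian cloud radio access networks to within one bit per user

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known approximations to the capacity regions of Gaussian cloud radio access networks (C-RANs) have a per-user gap that grows with the number of relays. We remove this dependence. Gaussian compress-and-forward achieves the uplink capacity region within one bit per user antenna. Dirty-paper coding with multivariate compression achieves the downlink region within half a bit per user antenna, and that constant is sharp for this scheme. Both results hold for all channel matrices, powers, fronthaul capacities and network sizes. They rest on new converses. We also show that with $L$ relays the uplink cut-set bound can exceed capacity by $\frac12\log_2L-2$ bits.

## 1. The problem and the results

There are $K$ users and $L$ relays. User $k$ has $d_k$ antennas, and $d=\sum_k d_k$. Relay $l$ has $r_l$ antennas and a noiseless link of capacity $C_l>0$ to a central processor. The matrices $H_l\in\mathbb R^{r_l\times d}$ are fixed and known. Signals are real, noises are independent standard Gaussian, and messages are independent and uniform.

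**Uplink.** User $k$ sends $X_k$ with average power at most $P_k$. With $X=(X_1,\dots,X_K)$, relay $l$ receives
$$Y_l=H_lX+Z_l .$$
It forwards an index $J_l$ of rate $C_l$, which is an arbitrary function of its received block. The processor decodes all messages.

**Downlink.** The processor maps the messages to indices $J_l$ of rates $C_l$. Relay $l$ sends a block $X_l$, determined by $J_l$, with average power at most $P_l>0$. User $k$ decodes from $Y_k$, where
$$Y=(Y_1,\dots,Y_K)=\sum_lH_l^{T}X_l+Z .$$

### Previous results

Both capacity regions are unknown, even for one user and two relays. Niesen and Diggavi [4] set the goal of capacity approximations that are uniform in the number of relays, and attained it for the symmetric diamond network. For arbitrary gains, Chern and Özgür [5] obtained a gap of order $\log L$.

For C-RANs, the best general results I know are those of Ganguly, Hong and Kim [2], which improve on [3]. For single-antenna terminals, the gaps in bits are as follows.

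| | Previous gap [2] | This paper |
|---|---|---|
| Uplink, per user | $\frac12\log_2(eL)$ | $1$ |
| Uplink, sum rate | $\frac L2h_2(K/L)\le\frac K2\log_2\frac{eL}K$ if $L\ge2K$; otherwise $\frac L2$ | $\frac K2\log_2e$ |
| Downlink, per user | $\frac12\log_2(eKL)$ | $\frac12$ |

Here $h_2$ is the binary entropy function. The older sum-rate bound remains better when $L<K\log_2e$.

Compress-and-forward is optimal when the relays do not know the codebooks [6, 7]. We make no such assumption. For unrestricted relays, converses beyond the cut-set bound are known for one user, in the uplink with one or two relays [1, 8, 9, 10] and in the downlink [11]. They do not give a uniform gap for general C-RANs.

### New results

The two standard schemes below are recalled in Section 2. Rates in the theorems are in bits.

**Theorem 1 (uplink).** If $(R_k)_k$ is achievable, then Gaussian compress-and-forward achieves $((R_k-d_k)^+)_k$. It also achieves the sum capacity within $\frac d2\log_2e$.

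**Theorem 2 (downlink).** If $(R_k)_k$ is achievable, then Gaussian compression achieves $((R_k-d_k/2)^+)_k$. For this scheme, $1/2$ cannot be replaced by a smaller constant.

**Theorem 3.** For every $L\ge2$ there is an uplink with one user and $L$ relays, all with one antenna, whose cut-set bound exceeds its capacity by at least $\frac12\log_2L-2$.

Thus codebook knowledge at the uplink relays is worth at most one bit per user antenna. Theorem 3 shows that no comparison with the cut-set bound could prove this. The best per-user constant for Gaussian compress-and-forward lies in $[\frac12,1]$; we do not determine it.

### Method

We start from the idea of Gündüz, Liu and Liu [1], who build on El Gamal, Gohari and Nair [10]. Each relay is charged for the rate it spends describing its own noise. The Csiszár–Körner–Marton sum identity, with a Gallager-type identification, then shows that this same charge limits what the relay adds to another receiver's observation.

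In [1] the other receiver is the second relay. We instead use a family of fictitious receivers, built from the dual variables of the Gaussian achievability problem, so that no loss accumulates over the relays. In the downlink, each relay is charged for its correlation with such receivers.

Auxiliary receivers go back to Ozarow and were developed by Gohari and Nair [17]. We also use a transport argument of Talagrand and of Bai, Wu and Özgür [12], and adapt the uplink–downlink duality of [15]. Fisher information was used for oblivious relays with Gaussian inputs in [7].

**Notation.** From now on logarithms are natural, and $h_0=\frac12\log2\pi e$. Bold letters are blocks of length $n$, on which matrices act letter by letter.

## 2. Reduction to weighted inequalities

### The schemes

Both schemes include time sharing.

*Gaussian compress-and-forward.* Take independent $X_k\sim N(0,Q_k)$ and
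$$\hat Y_l=B_l^{1/2}Y_l+(I-B_l)^{1/2}W_l,\qquad 0\preceq B_l\prec I,$$
with $W_l$ independent standard Gaussian. Decode the variables $X_k,\hat Y_l$ in any order, possibly interleaving users and relays. This achieves [13]
$$R_k=I(X_k;\text{earlier variables}),\qquad C_l=I(Y_l;\hat Y_l\mid\text{earlier variables}).$$

*Gaussian compression.* Treat each antenna as a node, and add the rates of the antennas of a terminal. Take jointly Gaussian variables $U_k$ for the user nodes and $X_l$ for the relay nodes. Select jointly typical codewords successively, in any order. By the covering and packing lemmas, this achieves
$$R_k=I(U_k;Y_k)-I(U_k;\text{earlier variables}),\qquad C_l=I(X_l;\text{earlier variables}),$$
provided all $R_k\ge0$. This is Marton coding with multivariate compression [14, 18].

### The Gaussian optimum

Fix positive weights $\lambda_k$ for the users and $\mu_l$ for the relays. For $t\ge0$ put
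$$S_t=\{k:\lambda_k>t\},\quad T_t=\{l:\mu_l\le t\},\quad d(t)=\sum_{k\in S_t}d_k,\quad \Lambda=\sum_k\lambda_kd_k=\int_0^\infty d(t)\,dt .$$
Write $M[S]$ for the principal submatrix of $M$ on the antennas of the users in $S$. Such matrices are padded with zeros in sums and products. Their inverses and determinants are taken before padding.

Define $M_t=I+\sum_{l\in T_t}H_l^TB_lH_l$ and
$$\mathcal L(B)=\frac12\int_0^\infty\log\det M_t[S_t]\,dt+\frac12\sum_l\mu_l\log\det(I-B_l).$$
This concave function attains its maximum $\mathcal L^*$ on $0\preceq B_l\prec I$. At a maximizer set
$$\Gamma_t=M_t[S_t]^{-1},\qquad A_t=\int_t^\infty\Gamma_\theta\,d\theta,\qquad y_l=\mu_l^{-1}H_lA_{\mu_l}H_l^T .$$
For $y\succeq0$ with eigenvalues $\eta_p$, let
$$\Psi(y)=\max_{0\preceq B\prec I}\tfrac12\big[\operatorname{tr}(yB)+\log\det(I-B)\big]=\tfrac12\sum_{\eta_p>1}(\eta_p-1-\log\eta_p).$$
The second form follows from Hadamard's inequality in an eigenbasis of $y$.

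**Lemma 1.** (a) For any $B$, compress-and-forward with $Q_k=I$, decoded in increasing order of weight, has $\sum\lambda_kR_k-\sum\mu_lC_l=\mathcal L(B)$.

(b) We have
$$\mathcal L^*=\tfrac12\operatorname{tr}A_0-\tfrac12\Lambda-\tfrac12\int_0^\infty\log\det\Gamma_t\,dt+\sum_l\mu_l\Psi(y_l).\tag{1}$$

*Proof.* (a) Track $I(X;\hat Y_T\mid X_{S^c})$, where $T$ is the set of decoded relays and $S$ the set of undecoded users. Decoding user $k$ lowers it by $R_k$. Decoding relay $l$ raises it by $C_l+\frac12\log\det(I-B_l)$. It ends at zero. Hence
$$\tfrac12\log\det M_t[S_t]=\sum_{k\in S_t}R_k-\sum_{l\notin T_t}\big(C_l+\tfrac12\log\det(I-B_l)\big).$$
Integrate over $t$.

(b) The gradient in $B_l$ of the first term of $\mathcal L$ is $\frac12\mu_ly_l$. By first-order optimality and concavity, $B_l$ attains the maximum defining $\Psi(y_l)$. Also
$$\operatorname{tr}A_0+\sum_l\mu_l\operatorname{tr}(y_lB_l)=\int_0^\infty\operatorname{tr}(\Gamma_tM_t)\,dt=\Lambda .$$
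Substitution gives (1). ∎

### The two inequalities

For a code with error probability $p_e$, put $R_k'=R_k-1/n-p_e\sum_jR_j$. This absorbs the error term in Fano's inequality.

For an uplink code, subtract the means of the inputs and let $Q_k$ be the time-averaged covariance of user $k$. Write $\mathbf X_k=Q_k^{1/2}\tilde{\mathbf X}_k$ and absorb $Q_k^{1/2}$ into the channel. The time-averaged covariance of the new input is at most $I$. Gaussian inputs of covariance $I$ then satisfy the original power constraints.

**Proposition A.** Every uplink code, normalized in this way, satisfies
$$\sum\lambda_kR_k'-\sum\mu_lC_l\le\mathcal L^*+\Lambda\log2 .$$
If all $\lambda_k$ are equal, $\log2$ can be replaced by $\frac12$.

**Proposition B.** Let $Q=\operatorname{diag}(\frac12\lambda_kI_{d_k})$, and compute $\mathcal L^*$ for the matrices $H_lQ^{1/2}$.

(a) Every downlink code satisfies
$$\sum\lambda_kR_k'-\sum\mu_lC_l-\tfrac12\sum P_l\le\mathcal L^*-\tfrac14\Lambda+\tfrac12\Lambda\log2 .$$

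(b) Some Gaussian compression scheme has rates, link rates and powers with
$$\sum\lambda_kR_k-\sum\mu_lC_l-\tfrac12\sum P_l\ge\mathcal L^*-\tfrac14\Lambda .$$

*Deduction of the gaps in Theorems 1 and 2.* For the downlink, consider the tuples $(R,C,P)$ given by the scheme. Allow rates to decrease to any real value, and allow link capacities and powers to increase. Let $\mathcal G$ be the closed convex hull of the resulting set.

Suppose a code gives a point $((R'_k-\frac12d_k\log2)_k,C,P)$ outside $\mathcal G$. Then a functional $\sum\lambda_kR_k-\sum\mu_lC_l-\sum\rho_lP_l$ with nonnegative weights strictly separates it from $\mathcal G$. Since $\sum R_k\le\sum C_l$ and $P\ge0$ on $\mathcal G$, adding a small $\varepsilon$ to all weights preserves separation. Rescaling $X_l$ and $H_l$ makes $\rho_l=\frac12$. This contradicts Proposition B.

So the point lies in $\mathcal G$, and time sharing approaches it or does better. An arbitrarily small excess in $C$ or $P$ is removed by staying silent for a small fraction of the time. The scheme's rates are nonnegative, so letting $n\to\infty$ gives the gap in Theorem 2.

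For the uplink, use the same argument on $(R,C)$, with the $Q_k$ fixed, and Proposition A. For the sum rate, use it on $(\sum R_k,C)$. ∎

## 3. What one relay can add

The first lemma is the standard quantile coupling [12].

**Lemma 2.** Let $\xi\in\mathbb R^m$ have finite second moment, with $h(\xi\mid U)>-\infty$. There is a function $G$ of $(\xi,U)$ that is standard Gaussian and independent of $U$, such that each $G_p$ is independent of $(U,\xi^{p-1})$ and
$$\log E[\xi_pG_p]\ge h(\xi_p\mid U,\xi^{p-1})-h_0 .$$

We call $G$ the *Gaussianization of $\xi$ given $U$*.

*Proof.* Condition on $(U,\xi^{p-1})$. Let $F$ and $q$ be the distribution function and density of $\xi_p$, and let $\Phi,\varphi$ be those of $N(0,1)$. Set $G_p=\Phi^{-1}(F(\xi_p))$. It is conditionally standard Gaussian, which gives the independence claims.

Now $\xi_p=\tau(G_p)$ with $\tau$ nondecreasing and $\varphi=(q\circ\tau)\tau'$ almost everywhere. Gaussian integration by parts and Jensen's inequality give
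$$E[\tau(G_p)G_p]\ge E\tau'(G_p)\ge e^{E\log\tau'(G_p)}=e^{h(\xi_p)-h_0}.$$
Average over the conditioning and apply Jensen's inequality again. ∎

The next lemma is our matrix form of the tradeoff in [1, 8, 10]. Its essential feature is that one matrix $\Xi$ serves all comparison receivers at once.

**Lemma 3.** Let $\mathbf X$ take finitely many values, let $\mathbf Y=H\mathbf X+\mathbf Z$ have letters in $\mathbb R^r$, and let $J$ be a finite-valued function of $\mathbf Y$. Put
$$a=\tfrac1nH(J\mid\mathbf X),\qquad \iota(x)=\tfrac1nI(\mathbf X;J\mid H\mathbf X+\mathbf N),$$
where $\mathbf N$ is independent noise with i.i.d. $N(0,x)$ letters. For every $y\succ0$ there is $\Xi\succeq0$ such that
$$\tfrac12\operatorname{tr}(\Xi y)\le a+\tfrac12(\operatorname{tr}y-r-\log\det y),\tag{2}$$
$$\iota(x)\le\tfrac12\operatorname{tr}\big[\Xi\,\big(y(y-x)^{-1}y-y\big)\big]\quad\text{for all }0\preceq x\prec y.\tag{3}$$

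*Proof.* In this proof, $i$ indexes time.

*Construction of $\Xi$.* Let $U_i=(\mathbf X,J,Y^{i-1})$. Then
$$\sum_ih(Z_i\mid U_i)=h(\mathbf Z\mid\mathbf X,J)=n(rh_0-a).\tag{4}$$
Let $G_i$ be the Gaussianization of $Z_i$ given $U_i$, and put $D=\frac1n\sum_iE[Z_iG_i^T]$. Both $Z_i$ and $G_i$ have covariance $I$, so $DD^T\preceq I$. By Lemma 2, $D$ is lower triangular with positive diagonal. Lemma 2, concavity of the logarithm and (4) give $\log\det D\ge-a$.

Let $\Delta\succ0$ be the symmetric solution of $\Delta y\Delta=DD^T$, and set
$$\Xi=I+y^{-1}-2\Delta=(I-DD^T)+(y^{-1}-\Delta)\,y\,(y^{-1}-\Delta)\succeq0 .$$
The eigenvalues of $\Delta y$ are positive, so
$$\operatorname{tr}(\Delta y)\ge r+\log\det(\Delta y)\ge r-a+\tfrac12\log\det y .$$
This proves (2).

*Single-letterization.* Let $\mathbf V=H\mathbf X+\mathbf N$ and $W_i=(Y^{i-1},V_{i+1}^n)$. The sum identity, with the identification used in [1], gives
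$$n(\iota(x)+a)=I(J;\mathbf Y)-I(J;\mathbf V)=\sum_i\big[I(J;Y_i\mid W_i)-I(J;V_i\mid W_i)\big].\tag{5}$$
Indeed, the $i$th summand is $I(J;Y^i,V_{i+1}^n)-I(J;Y^{i-1},V_i^n)$.

Put $\hat G_i=\Delta^{-1}DG_i\sim N(0,y)$. Let $\tilde N_i$ be $xy^{-1}\hat G_i$ plus fresh $N(0,x-xy^{-1}x)$ noise. Then $\tilde N_i\sim N(0,x)$ is independent of $(\mathbf X,J,W_i)$, and
$$\tfrac1n\sum_iE[Z_i\tilde N_i^T]=\Delta x,\qquad I(Z_i;\tilde N_i\mid U_i)\le I(\hat G_i;\tilde N_i)=-\tfrac12\log\det(I-y^{-1}x).$$
We may therefore replace $V_i$ by $\tilde V_i=HX_i+\tilde N_i$ in the $i$th summand of (5). That summand is at most
$$I(J;Y_i\mid W_i,\tilde V_i)\le h(Z_i-\tilde N_i)-h(Z_i\mid U_i,\tilde N_i).$$
Here we conditioned on $\mathbf X$ in the second entropy and removed the independent noises $N_{i+1}^n$.

Sum over $i$, and use (4) and the Gaussian maximum entropy bound. This gives
$$2\iota(x)\le\log\det(I+x-\Delta x-x\Delta)-\log\det(I-y^{-1}x).\tag{6}$$

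*A determinant bound.* The first matrix in (6) is positive definite, since $h(Z_i-\tilde N_i)>-\infty$. It is the symmetric part of
$$I+x-2\Delta x=(I+\Xi\tilde x)(I-y^{-1}x),$$
where $\tilde x=x(I-y^{-1}x)^{-1}=y(y-x)^{-1}y-y\succeq0$.

Adding a skew-symmetric matrix to a positive definite matrix cannot decrease its determinant. (Reduce by congruence to the identity; skew-symmetric matrices have imaginary eigenvalues in conjugate pairs.) Hence $2\iota(x)\le\log\det(I+\Xi\tilde x)\le\operatorname{tr}(\Xi\tilde x)$. ∎

## 4. The uplink: proof of Proposition A

Let $a_l$ and $\iota_l$ be the quantities of Lemma 3 for relay $l$. Put $\lambda^*=\max_k\lambda_k$ and
$$f(t)=\tfrac1nI(\mathbf X;J_{T_t}\mid\mathbf X_{S_t^c}).$$
The $J_l$ are independent given $\mathbf X$, so Fano's inequality gives
$$\sum_{k\in S_t}R'_k\le f(t)+\sum_{l\notin T_t}(C_l-a_l).$$
This also holds when $S_t$ is empty, since $a_l\le C_l$. Integrating over $t$,
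$$\sum\lambda_kR_k'-\sum\mu_lC_l\le\int_0^{\lambda^*}f(t)\,dt-\sum\mu_la_l .\tag{7}$$

### Step 1. Fictitious receivers

Let $\omega(\theta)=2\theta$. For the equal-weight statement, take instead $\omega(\theta)=\lambda^*$. In both cases $\omega(\theta)>\theta$ on $(0,\lambda^*)$.

Put $\Gamma_{\theta,t}=M_\theta[S_{\max(\theta,t)}]^{-1}$, which equals $\Gamma_\theta$ when $t\le\theta$. Order the user antennas by decreasing weight, and factor $M_\theta[S_\theta]=\Omega^T\Omega$ with $\Omega$ upper triangular. For $t\ge\theta$,
$$\Gamma_{\theta,t}=\Omega^{-1}\Pi_t\Omega^{-T},\tag{8}$$
where $\Pi_t$ is the coordinate projection onto the antennas of $S_t$. In particular $\Gamma_{\theta,t}\preceq\Gamma_\theta$.

For $0<t<\lambda^*$ and $0\le s\le t$, define
$$\Sigma_{s,t}=\int_s^{\lambda^*}\frac{\mathbf 1\{t<\omega(\theta)\}}{\omega(\theta)}\,\Gamma_{\theta,t}\,d\theta .$$
This matrix is supported on $S_t$ and is positive definite there. For $s>0$ it satisfies $\Sigma_{s,t}\preceq\Sigma_{s,s}$.

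Let $\mathbf V_{s,t}$ be $\mathbf X_{S_t}$ plus independent noise with i.i.d. $N(0,\Sigma_{s,t})$ letters. Let $O_{s,t}=(J_{T_s},\mathbf X_{S_t^c})$, and define
$$u(s,t)=\tfrac1nh(\mathbf V_{s,t}\mid O_{s,t})-d(t)h_0+\tfrac1nI(\mathbf X;J_{T_s}\mid\mathbf X_{S_t^c}).$$

Given $O_{s,t}$, the block $\mathbf V_{s,t}$ is a finite mixture of nondegenerate Gaussians. Let $\sigma_i$ be the gradient of its conditional log-density in the $i$th letter. Define the averaged Fisher information matrix $F_{s,t}=\frac1n\sum_iE[\sigma_i\sigma_i^T]$.

### Step 2. Five properties

**(i) Initial value.** Since $T_0$ is empty, the maximum entropy bound gives
$$u(0,t)\le\tfrac12\log\det(I+\Sigma_{0,t})\le\tfrac12\operatorname{tr}\Sigma_{0,t}.$$

**(ii) Final value.** The determinant form of Stam's inequality [16] says that $V\in\mathbb R^m$ with Fisher information matrix $F$ has $h(V)\ge mh_0-\frac12\log\det F$. Apply it conditionally to $\mathbf V_{t,t}$. Bound the determinant by the product of the determinants of its diagonal blocks, and use concavity of $\log\det$. We obtain
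$$f(t)\le u(t,t)+\tfrac12\log\det F_{t,t}.$$

**(iii) Derivative.** De Bruijn's identity [16] says that the gradient of entropy with respect to the covariance of added Gaussian noise is half the Fisher information matrix. Hence, except at finitely many $s$,
$$\partial_su(s,t)=-\frac{\mathbf 1\{t<\omega(s)\}}{2\omega(s)}\operatorname{tr}(F_{s,t}\Gamma_{s,t}).$$

**(iv) Jumps.** At $s=\mu_l$, the index $J_l$ joins the current conditioning $O$. Treat ties one at a time. The resulting jump of $u$ is
$$\tfrac1n\big[H(J_l\mid\mathbf V_{s,t},O)-H(J_l\mid\mathbf X)\big].$$
From $(\mathbf V_{s,t},O)$ one can form $H_l\mathbf X$ plus noise of covariance $H_l\Sigma_{\mu_l,t}H_l^T$. By data processing, the jump is at most $\iota_l(x_{l,t})$, where
$$x_{l,t}=\int_{\mu_l}^{\lambda^*}\frac{\mathbf 1\{t<\omega(\theta)\}}{\omega(\theta)}\,H_l\Gamma_\theta H_l^T\,d\theta\ \succeq\ H_l\Sigma_{\mu_l,t}H_l^T .$$

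**(v) Comparison.** For $0<s\le t$, we have $F_{s,t}\succeq F_{s,s}[S_t]$.

To see this, realize $\mathbf V_{s,s}=(\mathbf V_{s,t},\mathbf X_{S_s\setminus S_t})+\mathbf N'$, with $\mathbf N'$ independent Gaussian noise of letter covariance $\Sigma_{s,s}-\Sigma_{s,t}$. Condition on $(O_{s,t},\mathbf N')$ and integrate by parts against a test function of $\mathbf V_{s,s}$. This shows that the $S_t$ components of the score for $(s,s)$ are the conditional expectation, given $(\mathbf V_{s,s},O_{s,s})$, of the score for $(s,t)$. Jensen's inequality gives the claim.

Together, (i)–(v) give
$$f(t)+\frac12\int_0^t\frac{\mathbf 1\{t<\omega(s)\}}{\omega(s)}\operatorname{tr}(F_{s,s}\Gamma_{s,t})\,ds\le\tfrac12\operatorname{tr}\Sigma_{0,t}+\sum_{l\in T_t}\iota_l(x_{l,t})+\tfrac12\log\det F_{t,t}.\tag{9}$$

### Step 3. The charge on each relay covers its jumps

We claim that, for $\mu_l<\lambda^*$,
$$\int_{\mu_l}^{\lambda^*}\iota_l(x_{l,t})\,dt\le\mu_l\big(a_l+\Psi(y_l)\big).\tag{10}$$

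Let $y$ be $y_l$ with its eigenvalues below $1$ raised to $1$. Take $\Xi$ from Lemma 3. Then (2) reads $\frac12\operatorname{tr}(\Xi y)\le a_l+\Psi(y_l)$.

On $(\mu_l,\lambda^*)$ define the matrix measure $d\nu=\mu_l^{-1}H_l\Gamma_\theta H_l^Td\theta$, whose total mass is $y_l$. Put $c_t(\theta)=\mu_l\mathbf 1\{t<\omega(\theta)\}/\omega(\theta)$. This function is bounded away from $1$, so $x_{l,t}=\int c_t\,d\nu\prec y$. The matrix
$$\begin{pmatrix}1&1\\1&1\end{pmatrix}\otimes(y-y_l)+\int\begin{pmatrix}1-c_t&1\\1&(1-c_t)^{-1}\end{pmatrix}\otimes d\nu$$
is positive semidefinite. Taking a Schur complement gives
$$y(y-x_{l,t})^{-1}y-y\preceq\int\frac{c_t}{1-c_t}\,d\nu .$$
For each $\theta$,
$$\int_{\mu_l}^{\lambda^*}\frac{c_t(\theta)}{1-c_t(\theta)}\,dt\le(\omega(\theta)-\mu_l)\,\frac{\mu_l}{\omega(\theta)-\mu_l}=\mu_l .$$
By (3), the left side of (10) is at most $\frac12\mu_l\operatorname{tr}(\Xi y)$. This proves (10).

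### Step 4. Integration

Integrate (9) over $0<t<\lambda^*$. Its left side is nonnegative. Also $F_{t,t}\preceq\Sigma_{t,t}^{-1}$, so $\log\det F_{t,t}$ is bounded above by a function with only finitely many logarithmic singularities. Thus all the integrals exist.

Fubini's theorem gives $\int\operatorname{tr}\Sigma_{0,t}\,dt\le\operatorname{tr}A_0$. Define
$$\bar\Gamma_s=\frac1{\omega(s)}\int_s^{\min(\omega(s),\lambda^*)}\Gamma_{s,t}\,dt .$$
Using (10), we obtain
$$\int f-\sum\mu_la_l\le\tfrac12\operatorname{tr}A_0+\sum\mu_l\Psi(y_l)+\frac12\int_0^{\lambda^*}\big[\log\det F_{s,s}-\operatorname{tr}(F_{s,s}\bar\Gamma_s)\big]ds .$$
The bracket is at most $-\log\det\bar\Gamma_s-d(s)$. By (8),
$$\det\bar\Gamma_s=\det\Gamma_s\prod_{k\in S_s}\Big(\frac{\min(\omega(s),\lambda_k)-s}{\omega(s)}\Big)^{d_k}.$$
Combining this with (1) and (7),
$$\sum\lambda_kR_k'-\sum\mu_lC_l\le\mathcal L^*+\frac12\sum_kd_k\int_0^{\lambda_k}\log\frac{\omega(s)}{\min(\omega(s),\lambda_k)-s}\,ds .$$
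For $\omega(s)=2s$, the last integral equals $2\lambda_k\log2$. For $\omega\equiv\lambda^*=\lambda_k$, it equals $\lambda_k$. This proves Proposition A, and hence Theorem 1. ∎

## 5. The downlink

Here $\Gamma_t$, $A_t$ and $y_l$ refer to the matrices $H_lQ^{1/2}$. Note that $\operatorname{tr}Q=\Lambda/2$.

### Proof of Proposition B(a)

List the distinct weights, followed by zero, as $t_0>t_1>\dots>t_m=0$. For $1\le j\le m$ put
$$\delta_j=t_{j-1}-t_j,\qquad S^{(j)}=S_{t_j},\qquad \Gamma^{(j)}=\Gamma_{t_j},\qquad N^{(j)}=\{l:\mu_l>t_j\}.$$
Define $j(l)$ by $t_{j(l)}=\mu_l$. Then $l\in N^{(j)}$ exactly when $j>j(l)$.

**Fictitious receivers.** We construct $\mathbf V_1,\dots,\mathbf V_m$ recursively. Write $\mathbf V^j=(\mathbf V_1,\dots,\mathbf V_j)$ and $O_j=(\mathbf V^{j-1},J_{N^{(j)}})$. Let $\mathbf G_j$ be the Gaussianization, given $O_j$, of the block
$$\boldsymbol\xi_j=t_{j-1}^{-1/2}(\Gamma^{(j)})^{1/2}Q^{1/2}\mathbf Y_{S^{(j)}} .$$
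With fresh standard Gaussian $\mathbf W_j$, set
$$\mathbf V_j=\sqrt{\delta_j/t_{j-1}}\;\mathbf G_j+\sqrt{t_j/t_{j-1}}\;\mathbf W_j .$$
These blocks are empty if $S^{(j)}$ is empty. Each $\mathbf V_j$ is standard Gaussian and independent of $O_j$. Moreover,
$$I(\mathbf Y;\mathbf V^{j-1})\le\sum_{i<j}I(\mathbf G_i;\mathbf V_i)=\frac n2\sum_{i<j}d(t_i)\log\frac{t_{i-1}}{t_i}.\tag{11}$$
This is finite, so $h(\boldsymbol\xi_j\mid O_j)>-\infty$ and Lemma 2 applies at every step.

Charge relay $l$ the amount $a_l=\frac1nI(J_l;\mathbf V^{j(l)})$.

**A bound for each $j$.** Write $S=S^{(j)}$. Fano's inequality gives
$$\begin{aligned}n\sum_{k\in S}R'_k&\le h(\mathbf Y_S)-nd(t_j)h_0\\&\le I(\mathbf Y;\mathbf V^{j-1})+n\sum_{l\in N^{(j)}}(C_l-a_l)+h(\mathbf Y_S\mid O_j)-nd(t_j)h_0 .\end{aligned}\tag{12}$$
The second line uses $H(J_l\mid\mathbf V^{j-1})\le n(C_l-a_l)$ for $j>j(l)$. By Lemma 2 and $\log z\le z-1$,
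$$\tfrac1nh(\mathbf Y_S\mid O_j)-d(t_j)h_0\le\tfrac1nE\langle\boldsymbol\xi_j,\mathbf G_j\rangle-d(t_j)-\tfrac12\log\det\Gamma^{(j)}+\tfrac12\sum_{k\in S}d_k\log\frac{2t_{j-1}}{\lambda_k}.\tag{13}$$

**Summation.** Let $\boldsymbol\Theta_j=\sum_{i\le j}(\delta_i\Gamma^{(i)})^{1/2}\mathbf V_i$. Its letters are i.i.d. $N(0,A_{t_j})$, and
$$\sum_j\delta_jE\langle\boldsymbol\xi_j,\mathbf G_j\rangle=E\langle Q^{1/2}\mathbf Y,\boldsymbol\Theta_m\rangle .$$
Insert (11) and (13) into (12), multiply by $\delta_j/n$, and sum over $j$. The scalar logarithms multiplying $d_k/2$ telescope:
$$\sum_{j:\,t_{j-1}\le\lambda_k}\Big[t_j\log\frac{t_{j-1}}{t_j}+\delta_j\log\frac{2t_{j-1}}{\lambda_k}\Big]=\lambda_k\log2 ,$$
where the first term is read as zero for $j=m$. Therefore
$$\sum\lambda_kR'_k-\sum\mu_lC_l\le\tfrac1nE\langle Q^{1/2}\mathbf Y,\boldsymbol\Theta_m\rangle-\sum\mu_la_l-\Lambda-\tfrac12\int\log\det\Gamma_t\,dt+\tfrac12\Lambda\log2 .\tag{14}$$

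**The correlation term.** Substitute $\mathbf Y=\sum_lH_l^T\mathbf X_l+\mathbf Z$. The noise contributes at most $\frac12\operatorname{tr}Q+\frac12\operatorname{tr}A_0$ per letter.

For $j>j(l)$, the block $\mathbf V_j$ is centered and independent of $J_l$. So relay $l$ contributes $\frac1nE\langle\mathbf X_l,H_lQ^{1/2}\boldsymbol\Theta_{j(l)}\rangle$. Write
$$H_lQ^{1/2}\boldsymbol\Theta_{j(l)}=(\mu_ly_l)^{1/2}\mathbf W$$
with $\mathbf W$ standard Gaussian, using independent noise on the kernel of $y_l$. Put $B=\frac1n\sum_{i=1}^n\operatorname{Cov}(E[W_i\mid J_l])$. The maximum entropy bound gives
$$a_l\ge\tfrac1nI(J_l;\mathbf W)\ge-\tfrac12\log\det(I-B).$$
Since $\mathbf X_l$ is a function of $J_l$, we may replace $\mathbf W$ by $E[\mathbf W\mid J_l]$ in the inner product. The contribution of relay $l$ is therefore at most
$$\tfrac12P_l+\tfrac12\mu_l\operatorname{tr}(y_lB)\le\tfrac12P_l+\mu_l\Psi(y_l)+\mu_la_l .$$
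Substitute these bounds into (14). The charges cancel, and (1) gives Proposition B(a). ∎

### Proof of Proposition B(b)

We need the duality of [15] for orders that interleave users and relays, so we include a proof.

Take the uplink with input covariance $Q$ and optimal matrices $B_l$. Rotate each relay's coordinates so that $B_l$ is diagonal. Treat every antenna as a node with the weight of its terminal. Write $v<w$ if node $v$ is decoded before node $w$. By Lemma 1(a), decoding in increasing order of weight gives $\sum\lambda_kR_k-\sum\mu_lC_l=\mathcal L^*$.

Delete the relay nodes whose diagonal entry $b_l$ is zero. Then delete the user nodes of rate zero; these have zero gain to every earlier relay node. Neither deletion changes any other rate. It suffices to reproduce the remaining $R_k,C_l$ in the downlink with total power at most $\operatorname{tr}Q$.

**Uplink equations.** Let $h_k$ be the channel vector of user node $k$, and let $z_k>0$ be its power. After scaling, relay node $l$ adds quantization noise of variance $z_l=(1-b_l)/b_l>0$.

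To each node associate a filter $f_v$ on the quantized outputs, applied after cancelling the users already decoded. For a user, $f_k$ is the linear MMSE filter. For a relay, $f_l$ is the filter giving the error in predicting its output from earlier outputs, so $f_l(l)=1$. In both cases $f_v\neq0$, and $f_v(l)=0$ for relays $l>v$. Define
$$e_k=\frac{(h_k^Tf_k)^2}{e^{2R_k}-1},\qquad e_l=e^{2C_l}-1,\qquad \beta_{vw}=\begin{cases}(h_w^Tf_v)^2&w\text{ a user},\ w>v,\\ f_v(w)^2&w\text{ a relay},\ w<v,\\0&\text{otherwise.}\end{cases}$$
For a user, $e^{2R_k}-1$ is the signal-to-interference-plus-noise ratio at the filter output. For a relay, $e^{2C_l}z_l$ is the prediction error variance. Both facts can be written as
$$e_vz_v=\sum_w\beta_{vw}z_w+\|f_v\|^2 .\tag{15}$$

The matrix $\operatorname{diag}(e_v)-\beta$ has nonpositive off-diagonal entries and maps the positive vector $z$ to a positive vector. It therefore has an entrywise nonnegative inverse. So there is $\pi\ge0$ with
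$$e_w\pi_w=\sum_v\beta_{vw}\pi_v+\mathbf 1\{w\text{ is a user}\}.\tag{16}$$

**Downlink scheme.** Let the relay nodes send $\sum_v\sqrt{\pi_v}f_v\zeta_v$, with $\zeta_v$ independent standard Gaussian. Encode in the reverse of the decoding order.

For user $k$, choose $U_k$ by Costa's dirty-paper construction [18] against the terms with $v>k$. By (16), the remaining interference plus noise has variance $e_k\pi_k$. The signal has variance $\pi_k(h_k^Tf_k)^2$, so the rate is $R_k$.

The signal of relay node $l$ has a fresh part of variance $\pi_l$. By (16), its part determined by previously encoded variables has variance $e_l\pi_l$. Its link rate is thus $\frac12\log(1+e_l)=C_l$, or zero if $\pi_l=0$.

Finally, (15) and (16) give total power $\sum_v\pi_v\|f_v\|^2=\sum_{\text{users }k}z_k\le\operatorname{tr}Q$. ∎

### Sharpness

Take one user and one relay, each with one antenna, and unit gain. A Gaussian compression scheme with positive rate must encode $U$ before $X$. With power $P$ and link rate $C$, it then has
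$$e^{2R}=\frac{1+P}{1+Pe^{-2C}}\le1+\tfrac12\sqrt P\,e^{C}\le e^C\big(1+\tfrac12\sqrt P\big).$$
The bound $R\le\frac C2+\frac12\log(1+\frac12\sqrt P)$ is concave and increasing in $(C,P)$, so it also holds under time sharing.

At $C=\frac12\log(1+P)$ the capacity is $C$. The bound equals $C-\frac12\log2+o(1)$ as $P\to\infty$. This completes the proof of Theorem 2. ∎

The same formula for $e^{2R}$ holds in the uplink, so the per-user constant there is at least half a bit.

## 6. Proof of Theorem 3

Take unit power, gains $H_l^2=L^l$, and $C_l=\frac12\log L$. The cut-set bound is
$$\min_{T\subseteq\{1,\dots,L\}}\Big[\tfrac12\log\Big(1+\sum_{l\in T}L^l\Big)+\tfrac12(L-|T|)\log L\Big]=\tfrac L2\log L .$$
Indeed, the empty set attains this value, and every nonempty $T$ has $\max T\ge|T|$.

Apply the equal-weight form of Proposition A with $\lambda=1$ and $\mu_l=l/(L+1)$. We have $1+\sum_{l<j}L^l\le2L^{j-1}$ and $\log(1-b)\le-b$. Hence, for any input variance at most one,
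$$\mathcal L^*\le\frac1{2(L+1)}\sum_{j=1}^L\Big[(j-1)\log L+\max_{b\ge0}\big(\log(2+Lb)-jb\big)\Big].$$
The tangent to the logarithm at $L/j$ bounds the inner maximum by $\log(L/j)+2j/L-1$. These bounds sum to at most $L+1$.

Since $\sum\mu_lC_l=\frac L4\log L$, every achievable rate satisfies
$$R\le\mathcal L^*+\tfrac L4\log L+\tfrac12\le\tfrac L2\log L-\tfrac12\log L+\frac{\log L}{2(L+1)}+1 .$$
The last two terms total less than $2\log2$, that is, two bits. ∎
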